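\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{framed}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{algor}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\by}{\bm{y}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ga}{\mathrm{Gamma}}
\newcommand{\norm}[1]{\big\|#1\big\|}
\newcommand{\de}[1]{\delta^{(#1)}_N}

\begin{document}
\title{\textbf{A short proof of the slowing down of the Gibbs sampler for hierarchical inverse problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} In a linear Bayesian inverse problem with a Gaussian prior, the precision of the prior is often given a gamma hyper-prior and is inferred together with the unknown by Gibbs sampling. Agapiou, Bardsley, Papaspiliopoulos and Stuart proved that this sampler slows down when the discretization is refined: in dimension $N$, one step of the precision chain has mean and variance $\bigO(N^{-1})$, with explicit leading terms. We give a short, self-contained proof of their theorem under the same assumptions. One elementary inequality between Laplace transforms shows that the quadratic form which drives the chain may be replaced by a gamma variable with the same mean. The drift and the variance are then those of a ratio of two independent gamma variables, and can be read off. The argument also lowers both remainders in the theorem from $\bigO(N^{-1/2})$ to $\bigO(N^{-1})$, which is the best possible order.

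\vspace{0.4cm}

\section{Introduction}\label{sec:int}
Suppose that an element $\bm u$ of a separable Hilbert space is to be recovered from data
\[\by=\bm K\bm u+\bm\eta,\qquad \bm\eta\sim\G(0,\lambda^{-1}\bm{\C}_1),\]
where $\bm K$ is a bounded linear operator and the noise precision $\lambda>0$ is known. In the hierarchical Bayesian approach the unknown has prior $\G(0,\delta^{-1}\bm{\C}_0)$, and $\delta$ is itself random. If $\delta$ has a gamma prior and $\bm u$ is discretized in $\R^N$, then both full conditionals can be sampled exactly. Alternating between them gives the Gibbs sampler used in \cite{JB12}, which is a \emph{centered algorithm} in the terminology of \cite{PRS07}.

The main theorem of Agapiou, Bardsley, Papaspiliopoulos and Stuart, \cite[Theorem 3.4]{ABPS14}, quantifies how this algorithm degenerates as $N$ grows. It gives the leading terms of the mean and the variance of one step of the $\delta$-chain, both on the scale $1/N$. The theorem is quoted in later work on hierarchical samplers, such as \cite{SBBA18,BC20}, and is one reason to prefer methods which integrate out the unknown, \cite{FN16,SBBA18}. We are not aware of a proof by any method other than the original one.

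That proof writes the new value of $\delta$ as a ratio, with a Gaussian quadratic form in the denominator. The form is split into a leading term, a fluctuation and a remainder, and moments of all orders are bounded for the last two. The ratio and its square are then expanded separately, and the cross terms and residuals are controlled by H\"older's inequality and by bounds on negative moments. This takes a decomposition lemma and six auxiliary lemmas, \cite[Lemmas 3.3 and 7.1--7.6]{ABPS14}.

We start from the same ratio, but we neither split the denominator nor expand any random quantity. Instead we compare the whole denominator with a gamma variable of the same mean. The logarithms of the two Laplace transforms are explicit sums, and they can be compared term by term. It follows that, for the purpose of computing two moments, one step of the chain multiplies $\delta$ by
\begin{equation}\label{eq:idea}
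\frac{\Ga(\frac N2+\alpha_0,\,1)}{\Ga(\frac N2+\delta f_N,\,1)},
\end{equation}
where the numerator and denominator are independent, $\alpha_0$ is the shape parameter of the hyper-prior, and $f_N$ is bounded in $N$. The mean and variance of (\ref{eq:idea}) are rational functions of the two shapes, and they give both parts of the theorem.

The tools are classical. Approximating a Gaussian quadratic form by a gamma variable with matching moments goes back at least to Satterthwaite \cite{S46} and Patnaik \cite{P49}. Recovering negative moments by integrating a Laplace transform is described in \cite{CDF81}, and is standard for quadratic forms, see for example \cite{BK13}. It is also used in \cite[Lemma 7.1]{ABPS14}, but only to bound residual terms. Our contribution is the comparison inequality of Lemma \ref{lem}, and the observation that after integration it yields the entire theorem.

\subsection{The linear case - modelling and notation}\label{sec:linear}
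The theorem concerns the discretized problem, which we describe in the notation of \cite{ABPS14}. At level $N$ the unknown is $u\in\R^N$, the data $\by$ are represented by $y\in\R^M$, and the model is
\[y|u\sim\G(Ku,\lambda^{-1}\C_1),\qquad u|\delta\sim\G(0,\delta^{-1}\C_0),\qquad \delta\sim\Ga(\alpha_0,\beta_0).\]
Here $K$ is an $M\times N$ matrix, and $\C_0$, $\C_1$ are positive definite. The shape $\alpha_0>0$ and the rate $\beta_0>0$ are fixed, while $y$, $K$, $\C_0$, $\C_1$ and $M$ may depend on $N$. In \cite{ABPS14} the theorem is stated for $M=N$, with a pointer to \cite{SA13} for the general case; the value of $M$ plays no part below. By conjugacy, $u|y,\delta\sim\G(m_{\lambda,\delta}(y),\C_{\lambda,\delta})$, where
\begin{equation}\label{eq:prec}
\C_{\lambda,\delta}^{-1}=\lambda K^\ast\C_1^{-1}K+\delta\C_0^{-1},\qquad m_{\lambda,\delta}(y)=\lambda\C_{\lambda,\delta}K^\ast\C_1^{-1}y.
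\end{equation}

\subsection{Notation}
The Euclidean inner products may carry a scale factor, as they do for finite difference discretizations. Norms, adjoints and covariances are all taken with respect to these inner products, so the scaling disappears in orthonormal coordinates. We write $\de{k}$ for the $k$-th state of the $\delta$-chain at level $N$. Constants implied by $\bigO(\cdot)$ do not depend on $N$, but may depend on $\delta$, on $\by$ and on the parameters of the model.

\subsection{Paper structure}
Section \ref{sec:alg} recalls the algorithm, and section \ref{sec:theory} states the assumptions, the comparison lemma and the theorem. The example in section \ref{sec:ex} shows that the remainders are sharp, and section \ref{sec:con} contains closing remarks. The complete proof is in the Appendix, section \ref{sec:ap}, and does not depend on sections \ref{sec:ex} and \ref{sec:con}.

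\section{Sampling algorithm}\label{sec:alg}
The centered Gibbs sampler for $u,\delta|y$ is the following.
\begin{framed}
\begin{algor}\label{alg}
Choose $\de{0}>0$. For $k=0,1,2,\dots$ draw
\begin{enumerate}
\item[1.] $u^{(k)}\sim\G\big(m_{\lambda,\de{k}}(y),\,\C_{\lambda,\de{k}}\big)$;
\item[2.] $\de{k+1}\sim\Ga\big(\alpha_0+\frac N2,\ \beta_0+\frac12\norm{\C_0^{-\frac12}u^{(k)}}_{\R^N}^2\big)$.
\end{enumerate}
\end{algor}
\end{framed}
The second argument of the gamma law is a rate. Hence, given $\de{k}=\delta$, the next state has the law of $\delta G/R$, where
\begin{equation}\label{eq:ratio}
G\sim\Ga\Big(\alpha_0+\frac N2,\,1\Big),\qquad R=\delta\beta_0+\frac\delta2\norm{\C_0^{-\frac12}u}_{\R^N}^2,
\end{equation}
and $u\sim\G(m_{\lambda,\delta}(y),\C_{\lambda,\delta})$ is independent of $G$.

\section{Theory}\label{sec:theory}
\subsection{Assumptions}
Our hypotheses are those of the original theorem, \cite[Assumptions 3.2]{ABPS14}.
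\begin{assumptions}\label{ass}{\ }
\begin{enumerate}
\item[i)] For almost every $\by$ and all $\lambda,\delta>0$, there is a finite $c_1=c_1(\by;\lambda,\delta)$ with
\[\norm{\C_0^{-\frac12}m_{\lambda,\delta}(y)}_{\R^N}\leq c_1\quad\text{for all }N.\]
\item[ii)] There is a finite $c_2$, not depending on $\by$, with
\[\tr(\C_1^{-\frac12}K\C_0K^\ast\C_1^{-\frac12})\leq c_2\quad\text{for all }N.\]
\end{enumerate}
\end{assumptions}

\subsection{Main Result}
The law $\Ga(\mu,1)$ has mean $\mu$ and Laplace transform $(1+t)^{-\mu}$. The following lemma, proved in subsection \ref{ssec:lem}, measures how far a Gaussian quadratic form is from this law.

\begin{lemma}\label{lem}
Let $b\geq0$, and let $x_j\sim\G(a_j,s_j)$, $j=1,\dots,N$, be independent, with variances $0<s_j\leq1$. Put
\[R=b+\frac12\sum_{j=1}^Nx_j^2,\qquad \mu=\E[R],\qquad D=b+\frac12\sum_{j=1}^N\big(a_j^2+1-s_j\big).\]
Then $|\mu-\frac N2|\leq D$, and for all $t\geq0$,
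\begin{equation}\label{eq:lap}
\Big|\E[e^{-tR}]-(1+t)^{-\mu}\Big|\leq D\,t^2\,(1+t)^{-(\frac N2-D)}.
\end{equation}
\end{lemma}

The variable $R$ in (\ref{eq:ratio}) is of this form, and Assumptions \ref{ass} serve only to keep $D$ bounded. We define $f_N$ through the mean of that variable:
\begin{equation}\label{eq:f}
\E[R]=\frac N2+\delta f_N(\delta;y).
\end{equation}

\begin{theorem}\label{thm}
Let $\lambda>0$ and let Assumptions \ref{ass} hold. For almost every $\by$ and every $\delta>0$, Algorithm \ref{alg} satisfies the following as $N\to\infty$, the data being held fixed in all expectations.
\begin{enumerate}
\item[i)] The sequence $f_N(\delta;y)$ is bounded, and
\[\frac N2\,\E\left[\de{k+1}-\de{k}\,\Big|\,\de{k}=\delta\right]=(\alpha_0+1)\delta-f_N(\delta;y)\delta^2+\bigO(N^{-1}).\]
Thus, whenever $f_N(\delta;y)$ has a limit $f(\delta;\by)$, the left hand side converges to $(\alpha_0+1)\delta-f(\delta;\by)\delta^2$.
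\item[ii)] The variance satisfies
\[\frac N2\,\Var\left[\de{k+1}-\de{k}\,\Big|\,\de{k}=\delta\right]=2\delta^2+\bigO(N^{-1}).\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}{\ }
\begin{enumerate}
\item[i)] The proof is in subsection \ref{ssec:thm}. Weakening both remainders to $\bigO(N^{-\frac12})$ gives \cite[Theorem 3.4]{ABPS14}.
\item[ii)] Our $f_N$ is the same function as in \cite[Remark 3.5]{ABPS14}. It is defined there as $\E[F_N]$, where $R/\delta=\frac{N}{2\delta}+\frac1\delta\sqrt{N/2}\,W_{1,N}+F_N$ and $W_{1,N}$ is centered. Taking expectations in this identity gives (\ref{eq:f}).
\end{enumerate}
\end{remark}

\section{An example satisfying our assumptions}\label{sec:ex}
Assumptions \ref{ass} are verified in \cite[section 4]{ABPS14} for spectral truncations of mildly and severely ill-posed problems. Here we use the simplest example, $K=0$, to show that neither remainder in Theorem \ref{thm} can be replaced by $o(N^{-1})$.

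The assumptions hold with $c_1=c_2=0$. In the notation of subsection \ref{ssec:thm}, where $n=N/2$, we have $a_j=0$ and $s_j=1$, so $D=b=\delta\beta_0=\delta f_N$ and $\mu=n+b$. The errors in (\ref{eq:neg}) satisfy $|e_1|\leq(2b+o(1))n^{-3}$ and $|e_2|\leq(6b+o(1))n^{-4}$. Keeping them in the calculation of the mean and the variance gives
\begin{align*}
n\Big(n\,\E[G/R-1]-(\alpha_0+1-b)\Big)&=(\alpha_0+1-b)(1-b)+n^3e_1+o(1),\\
n\Big(n\,\Var[G/R]-2\Big)&=3\alpha_0+7-5b+n^4e_2-2n^3e_1+o(1).
\end{align*}
The lower limits of the right hand sides are at least $(\alpha_0+1-b)(1-b)-2b$ and $3\alpha_0+7-15b$, and both numbers are positive when $b\leq\frac14$. So for $\delta\leq1/(4\beta_0)$ both remainders are of exact order $N^{-1}$.

\section{Conclusions}\label{sec:con}
We have derived the drift and the variance of the centered $\delta$-chain from one inequality, which shows that the first two moments of $G/R$ agree with those of (\ref{eq:idea}) up to $\bigO(N^{-2})$. This also accounts for the constants in the theorem. The difference of the two shapes contributes $\alpha_0-\delta f_N$ to the drift. The additional $1$ appears because the reciprocal of a $\Ga(\mu,1)$ variable has mean $1/(\mu-1)$. To leading order, the numerator and the denominator each supply half of the variance.

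Like the original, Theorem \ref{thm} is a statement about a single step. The diffusion limit which it suggests, and the robustness of the non-centered algorithm, are discussed without proof in \cite{ABPS14}, and we have not addressed them here.

\section{Appendix}\label{sec:ap}
We first deduce the theorem from Lemma \ref{lem}, and then prove the lemma.

\subsection{Proof of Theorem \ref{thm}}\label{ssec:thm}
\begin{proof}
Fix data for which Assumption \ref{ass}(i) holds, and fix $\delta>0$. Let $G$, $R$ and $u$ be as in (\ref{eq:ratio}), so that the step has the law of $\delta(G/R-1)$. Write $n=N/2$, $\kappa=n+\alpha_0$ and $\mu=\E[R]=n+\delta f_N$.

\emph{Diagonalization.} By (\ref{eq:prec}), the Gaussian vector $x=\delta^{\frac12}\C_0^{-\frac12}u$ has covariance $(I+H)^{-1}$, where
\[H=\frac\lambda\delta\,\C_0^{\frac12}K^\ast\C_1^{-1}K\C_0^{\frac12}.\]
Take an orthonormal eigenbasis of $H$, with eigenvalues $h_j\geq0$. In this basis the coordinates $x_j\sim\G(a_j,s_j)$ are independent, with $s_j=1/(1+h_j)$. Thus $R$ is as in Lemma \ref{lem}, with $b=\delta\beta_0$. By Assumptions \ref{ass} and the cyclicity of the trace,
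\[\sum_{j=1}^Na_j^2=\delta\norm{\C_0^{-\frac12}m_{\lambda,\delta}(y)}_{\R^N}^2\leq\delta c_1^2,\qquad \sum_{j=1}^N(1-s_j)\leq\tr(H)\leq\frac{\lambda c_2}{\delta}.\]
Hence $D$ is bounded in $N$. So is $f_N$, because $|\delta f_N|=|\mu-n|\leq D$.

\emph{Integration.} For an integer $i\geq0$ and $r>i+1$ we have the beta integral
\[J_i(r):=\int_0^\infty t^i(1+t)^{-r}dt=\frac{i!}{(r-1)(r-2)\cdots(r-i-1)}.\]
For $p=1,2$, Tonelli's theorem gives $\E[R^{-p}]=\int_0^\infty t^{p-1}\E[e^{-tR}]\,dt$. Let $N$ be so large that $n-D>4$. Multiplying (\ref{eq:lap}) by $t^{p-1}$ and integrating, we obtain
\begin{equation}\label{eq:neg}
\E[R^{-p}]=J_{p-1}(\mu)+e_p,\qquad |e_p|\leq D\,J_{p+1}(n-D)=\bigO(n^{-p-2}).
\end{equation}
Since $G$ is independent of $R$, with $\E[G]=\kappa$ and $\E[G^2]=\kappa(\kappa+1)$, it follows that
\[\E[G/R]=\frac{\kappa}{\mu-1}+\bigO(n^{-2}),\qquad \E[(G/R)^2]=\frac{\kappa(\kappa+1)}{(\mu-1)(\mu-2)}+\bigO(n^{-2}).\]
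Both $\kappa$ and $\mu$ are $n+\bigO(1)$, and $\kappa-\mu=\alpha_0-\delta f_N$. Therefore
\begin{align*}
\E[G/R-1]&=\frac{\kappa-\mu+1}{\mu-1}+\bigO(n^{-2})=\frac{\alpha_0+1-\delta f_N}{n}+\bigO(n^{-2}),\\
\Var[G/R]&=\frac{\kappa(\kappa+\mu-1)}{(\mu-1)^2(\mu-2)}+\bigO(n^{-2})=\frac2n+\bigO(n^{-2}).
\end{align*}
Multiplying the first line by $n\delta$ gives (i), and multiplying the second by $n\delta^2$ gives (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lem}}\label{ssec:lem}
\begin{proof}
Put $\nu=\frac12\sum_js_j$. Then $\mu=b+\frac12\sum_ja_j^2+\nu$, which gives $|\mu-\frac N2|\leq D$ and $\mu\geq\nu\geq\frac N2-D$. Fix $t\geq0$ and let $\ell=\log(1+t)$. Completing the square in each Gaussian integral shows that $\E[e^{-tR}]=e^{-\psi}$, while $(1+t)^{-\mu}=e^{-\mu\ell}$, where
\begin{align*}
\psi&=b\,t+\frac12\sum_{j=1}^Na_j^2\,\frac{t}{1+s_jt}+\frac12\sum_{j=1}^N\log(1+s_jt),\\
\mu\ell&=b\,\ell+\frac12\sum_{j=1}^Na_j^2\,\ell+\frac12\sum_{j=1}^Ns_j\,\ell.
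\end{align*}
We compare the two lines term by term. The numbers $t$, $\frac{t}{1+s_jt}$ and $\ell$ all lie in the interval $[\frac t{1+t},t]$, whose length is at most $t^2$. For the last sums,
\begin{equation}\label{eq:log}
\log(1+s_jt)-s_j\ell=\int_0^t\frac{s_j(1-s_j)\,r}{(1+s_jr)(1+r)}\,dr\ \in\ \big[0,\,(1-s_j)t^2\big].
\end{equation}
Adding these bounds gives $|\psi-\mu\ell|\leq Dt^2$. Moreover $\mu\ell\geq\nu\ell$, and $\psi\geq\nu\ell$ by (\ref{eq:log}). By the mean value theorem,
\[\big|e^{-\psi}-e^{-\mu\ell}\big|\leq Dt^2e^{-\nu\ell}\leq Dt^2(1+t)^{-(\frac N2-D)}.\qedhere\]
\end{proof}

\end{document}
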